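\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\textup{P}}
\newcommand{\HH}{\mathcal{H}}

\title[Extension of A-nets to hyperbolic nets]{
  A short proof of the extension theorem\\
  for hyperbolic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An A-net is a quadrilateral mesh in $3$-space whose vertex stars are planar.
Huhnen-Venedey and R\"orig proved that a simply connected generic A-net can be
filled with tangentially joined hyperboloid patches precisely when its strips
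are equi-twisted, and that the fillings then form a 1-parameter family. We
derive this theorem, for arbitrary vertex degrees, from the multilinearity of
the determinant. Each corner of a patch carries one number, which determines
the patch and is shared by its tangent neighbors at that corner. Propagation
around a vertex therefore closes up without any calculation. A signed version
of the same number accounts for the twist condition and for the parity of the
vertex degrees. Neither line geometry nor the Lelieuvre representation enters
the proof. We also determine when the resulting surface has cusps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article is about filling the faces of a quadrilateral mesh with pieces of
doubly ruled quadrics, so that neighboring pieces have the same tangent planes
along their common edge. The tangent plane at a vertex has to contain all edges
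that end there. Meshes with such planar vertex stars are called \emph{A-nets}.
They have served as the discrete counterpart of asymptotic line
parametrizations since the work of Sauer \cite{Sau37}, see also \cite{BS08}.

The filled meshes were introduced by Huhnen-Venedey and R\"orig under the name
\emph{hyperbolic nets}. Their main result \cite[Theorem~21]{HR14} says that a
simply connected generic A-net can be filled exactly if its strips are
equi-twisted, and that one patch may then be chosen freely and determines all
others. A patch determines its neighbors, so the issue is whether this
propagation closes up around a vertex. In \cite{HR14} this is first settled for
complete hyperboloids, by composing projections in the 5-dimensional space of
Pl\"ucker geometry. Patches are then obtained by comparing signatures of
subspaces with twists of quadrilaterals.

More elementary descriptions have appeared since. Shi, Wang and Pottmann
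\cite{SWP14} work with the weights of rational bilinear patches.
Huhnen-Venedey and Schief \cite{HS13} encode a patch by two crossing lines and
relate the weights to the Moutard coefficients of the net. Schief and
Szereszewski \cite{SS18} adapt a projective frame to the quadrics. In these
descriptions tangency is a relation between the parameters of two neighboring
quadrilaterals, and closure around a vertex is a further fact to be
established. The parametrization \eqref{eq:param} and the relation
\eqref{eq:weights} below are common to this literature, up to notation.

The work closest to ours is that of de Vargas and Craizer
\cite[Section~3]{VC22}, who reprove the existence of the 1-parameter family for
equi-twisted nets on subsets of $\Z^2$. They compute the affine co-normal of a
patch and verify that its values at the corners satisfy the discrete Lelieuvre
and Moutard equations. They then show that two patches are tangent exactly if
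their co-normals agree at a common vertex (Proposition~3.6 there, and its
proof). The global extension is finally taken from the discrete Lelieuvre
representation of the net.

Our proof uses a single scalar $\tau$, given by the explicit formula
\eqref{eq:torsion} and attached to a corner of a patch and an edge at that
corner. Two patches are tangent exactly if their values of $\tau$ agree. The
affine co-normal has length $|\tau|^{-1/2}$, so this is a signed version of the
criterion in \cite{VC22}. The simplification lies in two observations. First,
the criterion needs no differential geometry: it follows from rescaling two
columns of a determinant. Second, it already contains the closure, since
$|\tau|$ at a vertex stays the same while one walks around that vertex. Thus
the co-normal, the Lelieuvre representation and the Moutard equation all drop
out, and no incidence theorem takes their place. The argument is the same for
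every vertex degree, and the sign of $\tau$ shows that equi-twist is necessary.

\paragraph{Structure of the article and main results.}
Section~\ref{sec:quads} treats a single skew quadrilateral and defines $\tau$.
Section~\ref{sec:nets} contains the tangency criterion (Lemma~\ref{lem:gluing})
and the extension theorem (Theorem~\ref{thm:extension}). These two sections are
the whole proof. Section~\ref{sec:complements} adds two complements. We recover
the theorem of \cite{HR14} on complete hyperboloids, and we discuss cusps,
which are set aside in the introduction of \cite{HR14}. Their presence turns
out to depend on the A-net alone. The appendix compares our definitions with
those of \cite{HR14} and \cite{VC22}.

\section{Skew quadrilaterals and hyperboloids}
\label{sec:quads}

We list the hyperboloids through a skew quadrilateral and then introduce the
coordinate on this family that will be used for gluing.

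\subsection{Adapted hyperboloids and patches}

A \emph{skew quadrilateral} $Q=(a,b,c,d)$ consists of four non-coplanar points
of $\R^3\subset\RP^3$ and the segments $ab$, $bc$, $cd$, $da$. A
\emph{hyperboloid} is a non-degenerate doubly ruled quadric in $\RP^3$. It is
\emph{adapted} to $Q$ if it contains the four edges. Through each point of a
hyperboloid passes one ruling of each family, and these two lines span the
tangent plane. The two families identify the hyperboloid with
$\RP^1\times\RP^1$, and a \emph{patch} is the part corresponding to a product
of two closed arcs. It is \emph{bounded by} $Q$ if its four sides are the edges
of $Q$.

\paragraph{Notation.}
For $x\in\R^3$ we put $\hat x=(1,x)\in\R^4$, and square brackets denote points
of $\RP^3$. Thus $[\hat x+r\hat y]$ runs through the segment $xy$ for
$r\in[0,\infty]$.

\medskip
The following fact is well known, compare \cite[Lemma~3.2]{VC22}.

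\begin{lemma}
\label{lem:family}
The hyperboloids adapted to $Q=(a,b,c,d)$ correspond bijectively to the numbers
$\rho\in\R\setminus\{0\}$ by
\begin{equation}
\label{eq:param}
\HH_\rho=\big\{[\hat a+s\,\hat b+t\,\hat d+\rho st\,\hat c]\ \big|\
s,t\in\R\cup\{\infty\}\big\},
\end{equation}
the parameter lines being the rulings. If $\rho>0$, then $\HH_\rho$ contains
exactly one patch bounded by $Q$. If $\rho<0$, it contains none.
\end{lemma}

\begin{proof}
Write points as $[\alpha\hat a+\beta\hat b+\gamma\hat c+\delta\hat d]$. A
quadratic form vanishes on the four edges exactly if it involves only the
monomials $\alpha\gamma$ and $\beta\delta$, and it is non-degenerate exactly if
both occur. So the adapted hyperboloids are $\alpha\gamma=\rho\beta\delta$ with
$\rho\ne0$, and \eqref{eq:param} parametrizes them by their rulings.

A patch with sides $ab$ and $ad$ must be given by $s,t\in[0,\infty]$. Its other
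two sides are $[\hat b+\rho t\,\hat c]$ and $[\hat d+\rho s\,\hat c]$, and
these are the segments $bc$ and $dc$ exactly if $\rho>0$.
\end{proof}

For $\rho>0$ the patch lies in the convex hull of $Q$, so it is finite. We
identify it with its hyperboloid when convenient.

\subsection{Twist and torsion}

An oriented edge $ab$ of $Q$ fixes the labeling $(a,b,c,d)$, and with it the
parameter $\rho$ and the determinant
\[
\Delta=\det(b-a,\,d-a,\,c-a)\ne0 .
\]

\begin{definition}[Twist / torsion]
\label{def:torsion}
The \emph{twist} of $Q$ at the edge $ab$ is the sign of $\Delta$. The
\emph{torsion} of $\HH=\HH_\rho$ at the corner $a$ along $ab$ is
\begin{equation}
\label{eq:torsion}
\tau_{ab}(\HH)=\frac{\rho\,\Delta}{|(b-a)\times(d-a)|^2}.
\end{equation}
\end{definition}

As $\Delta$ is alternating in the four points, the twist does not depend on the
orientation of the edge, is the same at opposite edges, and is different at
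consecutive edges. The appendix shows that it is the twist of \cite{HR14}, and
explains the name ``torsion''.

Exchanging $b$ and $d$ reverses the sign of $\Delta$ and changes neither $\rho$
nor the denominator in \eqref{eq:torsion}. Hence
\begin{equation}
\label{eq:flip}
\tau_{ad}(\HH)=-\tau_{ab}(\HH),
\end{equation}
and $\kappa_a:=|\tau_{ab}|=|\tau_{ad}|$ belongs to the corner $a$ alone. Since
patches correspond to $\rho>0$, we read off from \eqref{eq:torsion}:
\begin{enumerate}
\item[(P1)] For a patch bounded by $Q$, the sign of $\tau_{ab}$ is the twist of
$Q$ at $ab$.
\item[(P2)] For each corner $a$, the map $\kappa_a$ is a bijection from the
patches bounded by $Q$ onto $(0,\infty)$.
\end{enumerate}

\section{Hyperbolic nets}
\label{sec:nets}

After recalling the definitions, we compare the torsions of two neighboring
hyperboloids and deduce the extension theorem.

\subsection{Discrete A-nets}
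\label{subsec:anets}

A \emph{quad-graph} is a strongly regular decomposition of a connected surface
into quadrilateral faces. The surface may have a boundary and need not be
compact.

\begin{definition}[Affine A-net]
An \emph{affine A-net} maps the vertices of a quad-graph to $\R^3$ in such a
way that each vertex lies in one plane with all its neighbors. Edges are
realized as straight segments. The net is \emph{simply connected} if the
underlying surface is.
\end{definition}

\paragraph{Genericity assumption.}
We call an A-net \emph{generic} if all its quadrilaterals are skew. Nets that
are generic in the sense of \cite{HR14} have this property.

\paragraph{Chains of quadrilaterals.}
A \emph{chain} is a finite sequence of faces in which consecutive members share
an edge. Any two faces are joined by a chain. As in \cite{HR14}, simple
connectivity is used in the following standard form: two chains with the same
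ends differ by finitely many insertions and deletions of backtracks $Q,Q',Q$
and of circuits of faces around an interior vertex. Indeed, chains are the edge
paths of the dual cell complex, which is homotopy equivalent to the surface and
has one 2-cell for each interior vertex.

\begin{definition}[Strip / equi-twist]
A \emph{strip} is a chain that enters and leaves each of its inner members
through opposite edges. It is \emph{equi-twisted} if all its members have the
same twist at the edges that are crossed.
\end{definition}

Two edge-adjacent quadrilaterals already form a strip. So all strips are
equi-twisted exactly if any two edge-adjacent quadrilaterals have the same
twist at their common edge.

\subsection{Extending A-nets to hyperbolic nets}

Two hyperboloids or patches on edge-adjacent quadrilaterals are called
\emph{tangent} if their tangent planes agree at every point of the common edge.

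\begin{definition}[Hyperbolic net]
\label{def:hypnet}
A \emph{hyperbolic net} is a generic affine A-net together with one patch
bounded by each quadrilateral, such that patches on edge-adjacent
quadrilaterals are tangent.
\end{definition}

Continuity of the tangent plane is the sense in which the $C^1$-property is
established in \cite{HR14}. The stricter sense, in which the surface has to be
a $C^1$-graph near each point, is treated in Section~\ref{subsec:cusps}.

\begin{lemma}
\label{lem:gluing}
Let $Q=(a,b,c,d)$ and $Q'=(a,b,c',d')$ be edge-adjacent quadrilaterals of a
generic affine A-net, with adapted hyperboloids $\HH$ and $\HH'$. Then $\HH$
and $\HH'$ are tangent if and only if $\tau_{ab}(\HH)=\tau_{ab}(\HH')$. In this
case their tangent planes agree along the whole line through $a$ and $b$.
\end{lemma}

\begin{proof}
Take $a$ as the origin, so that $b,c,d$ is a basis of $\R^3$. The stars of $a$
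and $b$ are planar, hence
\begin{equation}
\label{eq:stars}
d'\equiv\lambda d,\qquad c'\equiv\mu c\pmod{\R b},
\end{equation}
where $\lambda,\mu\ne0$ because $Q'$ is skew. Let $\rho,\rho'$ be the
parameters of $\HH,\HH'$.

At the point $[\hat a+s\hat b]$, one ruling of $\HH$ is the line $ab$ and the
other passes through $[\hat d+\rho s\,\hat c]$. So the tangent planes of $\HH$
and $\HH'$ at this point are
\[
\operatorname{span}(b,\ d+\rho s\,c)
\qquad\text{and}\qquad
\operatorname{span}(b,\ \lambda d+\rho'\mu s\,c).
\]
For $s=0,\infty$ they always agree. For any other $s$ they agree exactly if
\begin{equation}
\label{eq:weights}
\rho'\mu=\rho\lambda .
\end{equation}
On the other hand, \eqref{eq:stars} gives $\Delta'=\lambda\mu\Delta$ and
$b\times d'=\lambda\,b\times d$, so that
\[
\frac{\tau_{ab}(\HH')}{\tau_{ab}(\HH)}=\frac{\rho'\mu}{\rho\lambda}.\qedhere
\]
\end{proof}

\begin{theorem}[Huhnen-Venedey and R\"orig]
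\label{thm:extension}
A simply connected generic affine A-net extends to a hyperbolic net precisely
when all its strips are equi-twisted. If they are, and $Q_0$ is any
quadrilateral of the net, then every patch bounded by $Q_0$ belongs to exactly
one extension. In particular, the extensions form a 1-parameter family,
parametrized by $\rho\in(0,\infty)$.
\end{theorem}

\begin{proof}
In a hyperbolic net, neighboring patches have the same torsion along their
common edge, by Lemma~\ref{lem:gluing}. By (P1) the two quadrilaterals have the
same twist there, so the strips are equi-twisted.

Conversely, let the strips be equi-twisted. Then the two torsions in
Lemma~\ref{lem:gluing} have the same sign for any two patches, again by (P1).
So, if $v$ is either endpoint of the common edge,
\begin{equation}
\label{eq:criterion}
\text{two neighboring patches are tangent}\iff
\text{they have the same }\kappa_v .
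\end{equation}
By (P2), a patch therefore has exactly one tangent neighbor across each
interior edge, and it can be propagated along any chain. A backtrack restores
the patch, since tangency is symmetric. So does a circuit around an interior
vertex $v$: every edge crossed ends at $v$, hence $\kappa_v$ never changes, and
$\kappa_v$ determines the patch.

By simple connectivity, propagating a given patch from $Q_0$ to a quadrilateral
$Q$ gives a result that is independent of the chain. The results on
edge-adjacent quadrilaterals $Q,Q'$ are tangent, because a chain ending in $Q$
can be prolonged by $Q'$. We have obtained an extension, and it is the only one
containing the given patch since every step was forced.
\end{proof}

\begin{remark}
Vertex degrees played no role in the proof. They are automatically even at
interior vertices: in an equi-twisted net each edge has a well defined twist,
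and these signs alternate around a vertex.
\end{remark}

\section{Pre-hyperbolic nets and cusps}
\label{sec:complements}

This section is not needed for Theorem~\ref{thm:extension}. It shows that
Lemma~\ref{lem:gluing} also covers complete hyperboloids and the stricter
notion of a $C^1$-surface.

\subsection{Pre-hyperbolic nets}

A \emph{pre-hyperbolic net} is a generic A-net in $\RP^3$ with one adapted
hyperboloid for each quadrilateral, such that neighboring hyperboloids have the
same tangent planes along the line of the common edge. Keeping track of the
sign of $\tau$ gives \cite[Theorem~14]{HR14} together with its converse.

\begin{theorem}
A simply connected generic A-net extends to a pre-hyperbolic net precisely when
all interior vertices have even degree. In this case every hyperboloid adapted
to a given quadrilateral belongs to exactly one extension.
\end{theorem}

\begin{proof}
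Choose a plane at infinity that misses the countably many vertices. By
Lemma~\ref{lem:family}, $\tau_{ab}$ maps the hyperboloids adapted to a
quadrilateral bijectively onto $\R\setminus\{0\}$. So by Lemma~\ref{lem:gluing}
hyperboloids propagate uniquely along chains. Around an interior vertex of
degree $k$, the torsion at that vertex is preserved across each edge, and it
changes sign within each quadrilateral by \eqref{eq:flip}. A full circuit
multiplies it by $(-1)^k$, and thus restores the hyperboloid exactly if $k$ is
even. Now conclude as in Theorem~\ref{thm:extension}.
\end{proof}

\subsection{Cusps and regularity}
\label{subsec:cusps}

Near each of its points, a patch is the graph of a smooth function over a part
of its tangent plane. At an inner point of an edge this part is, locally, a
half-plane bounded by the edge. At the corner $a$ it is, locally, the
\emph{sector}
\[
a+\R_{\ge0}(b-a)+\R_{\ge0}(d-a),
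\]
since the sides are straight and \eqref{eq:param} equals $a+s(b-a)+t(d-a)$ to
first order.

Two tangent patches form a \emph{cusp} if they lie over the same half-plane. A
hyperbolic net is \emph{regular} if every point of the underlying surface has a
neighborhood that is mapped bijectively onto a $C^1$-graph over a part of the
tangent plane. A vertex star is \emph{embedded} if any two of its sectors meet
only in the vertex and along the ray of a common edge.

\begin{proposition}
\label{prop:regular}
In a hyperbolic net the following holds.
\begin{enumerate}[i)]
\item The patches on $(a,b,c,d)$ and $(a,b,c',d')$ form a cusp if and only if
$d$ and $d'$ lie on the same side of the line $ab$ in the plane of the star
of~$a$.
\item The net is regular if and only if all vertex stars are embedded.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{i)} Keep the notation from the proof of Lemma~\ref{lem:gluing}, and let
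$0<s<\infty$. Modulo $\R b$, the ruling of the first patch leaves the edge at
$[\hat a+s\hat b]$ in the direction $d+\rho s\,c$. By \eqref{eq:weights}, that
of the second patch leaves in the direction $\lambda(d+\rho s\,c)$. So the
half-planes coincide exactly if $\lambda>0$.

\emph{ii)} Suppose that the stars are embedded. Then there are no cusps by i).
Hence at every point of an edge, and at every vertex, the domains of the local
graphs fit together without overlap. Values and gradients agree on their common
boundaries, so the graphs combine to a $C^1$-graph. If instead the star of $a$
is not embedded, then two sectors have common points arbitrarily close to $a$
that do not come from a common edge. The projection to the tangent plane is
then not injective on any neighborhood of $a$.
\end{proof}

Neither condition involves the patches. Thus either all members of the family
in Theorem~\ref{thm:extension} are free of cusps or none is, and likewise for
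regularity. For nets with embedded stars, the theorem holds word for word with
regular $C^1$-surfaces. Such nets are always equi-twisted, since
$\lambda,\mu<0$ in \eqref{eq:stars} and $\Delta'=\lambda\mu\Delta$.

\begin{remark}
Equi-twist alone does not rule out cusps, so the proviso made in the
introduction of \cite{HR14} is needed for the stricter reading. For example,
take two quadrilaterals with $a=0$, linearly independent $b,c,d$, and
$d'=2d-b$, $c'=2c+b$. Here $\lambda=\mu=2$, so the net is equi-twisted and
every extension has a cusp.
\end{remark}

\appendix
\section{}

The two calculations below connect Definition~\ref{def:torsion} with the
literature.

\paragraph{Twist in line coordinates.}
In \cite{HR14} the twist of the edge pair $ab$, $dc$ is the sign of the Gram
determinant, with respect to the Pl\"ucker product, of the lines $ab$, $dc$ and
a line that joins inner points of the other two edges. These lines are
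\[
h_0=\hat a\wedge\hat b,\qquad h_1=\hat d\wedge\hat c,\qquad
h_2=(\hat a+p\,\hat d)\wedge(\hat b+q\,\hat c),\qquad p,q>0 .
\]
With the standard identification $\Lambda^4\R^4=\R$ one has $h_i\wedge h_i=0$,
$h_0\wedge h_1=h_1\wedge h_2=\Delta$ and $h_0\wedge h_2=pq\Delta$. The Gram
determinant is $2pq\Delta^3$, which has the sign of $\Delta$.

\paragraph{Geometric meaning of the torsion.}
For $a=0$ the parametrization \eqref{eq:param} is
\[
sb+td+\rho st\,c-(s+t)(sb+td)
\]
up to terms of third order. At the origin, the first fundamental form has
determinant $|b\times d|^2$. The second has zero diagonal and off-diagonal
entry $\rho\Delta/|b\times d|$. So the Gaussian curvature at $a$ is
\[
K=-\tau_{ab}^2 .
\]
By the Beltrami--Enneper theorem, $\kappa_a=\sqrt{-K}$ is the absolute value of
the geodesic torsion of the two rulings at $a$. The affine co-normal used in
\cite{VC22} is a normal vector of length $|K|^{-1/4}=\kappa_a^{-1/2}$. In these
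terms, \eqref{eq:criterion} says that all patches at a vertex have the same
Gaussian curvature there, and the parameter of the family is the curvature at
one vertex, which can be any negative number.

\end{document}
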